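\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Error correction by Basis Pursuit]
      {A short proof that Basis Pursuit corrects errors in a random subspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rudelson and Vershynin proved that in a random subspace of $\R^m$ of
codimension $R \ge C r \log(m/r)$, minimization of the $1$-norm corrects
every pattern of $r$ errors, with probability at least $1-e^{-cR}$.
We give a self-contained proof of about one page. It reduces the theorem
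to one scalar inequality for each pair of disjointly supported sign
vectors. A Gaussian integral shows that each inequality fails with
probability at most $2^{-(R-r+1)/2}$, and a union bound finishes the proof.
No nets, singular value estimates, concentration of measure or comparison
theorems are needed. A small variation yields the constants $2$ and $2e$
that Donoho and Tanner obtained by counting faces of random polytopes.
\end{abstract}

\maketitle

\section{Error correcting codes and Basis Pursuit}

A linear code over the reals is an $n$-dimensional subspace $Y$ of $\R^m$.
The sender transmits a vector $y \in Y$. An adversary, who knows $Y$ and
$y$, replaces up to $r$ coordinates by arbitrary numbers, and the receiver
sees the result $y'$. The price of protection is the redundancy $R = m-n$.
For a generic $Y$, redundancy $2r$ already determines $y$, but the obvious
decoder has to try all possible locations of the errors. So one asks:

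\begin{quote}
{\em How much redundancy does it take for a linear program to undo
every corruption of $r$ coordinates?}
\end{quote}

\noindent
The linear program in question is {\em Basis Pursuit} \cite{CDS},
\begin{equation*}
  \min_{u \in Y} \|u - y'\|_1 .                    \tag{BP}
\end{equation*}
Following work of Donoho \cite{D} and of Cand\`es and Tao \cite{CT06, CT05},
Rudelson and Vershynin \cite[Theorem 1.1]{RV05} showed that redundancy of
order $r\log(m/r)$ is enough. This order cannot be improved, see
\cite[Chapter 10]{FR}. Our purpose is to give a simple proof of their
theorem, which we state with explicit constants. Random subspaces are
distributed according to the Haar measure on the Grassmannian, and
logarithms are natural.

\begin{theorem}                                    \label{main}
  Let $m$, $n$ and $r \le m/2$ be positive integers with
  \begin{equation}                                 \label{redundancy}
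    R := m-n \ge 40\, r \log(m/r).
  \end{equation}
  With probability at least $1-e^{-R/8}$, a random $n$-dimensional
  subspace $Y$ of $\R^m$ has the following property. For every $y \in Y$
  and every $y' \in \R^m$ that differs from $y$ in at most $r$ coordinates,
  $y$ is the unique solution of {\rm (BP)}.
\end{theorem}

The whole proof is in Section \ref{s:proof}. Besides linear algebra and
Markov's inequality, it uses the independence of orthogonal components of
a Gaussian vector and two one-dimensional Gaussian integrals.

\subsection{Earlier proofs}
The argument of \cite{RV05} rests on the theorem of Garnaev and Gluskin
\cite{GG} about projections of the cube, together with Gaussian
concentration. Several other proofs are now known.

The standard elementary one goes through the restricted isometry property
of \cite{CT05}. One proves a deviation inequality for a fixed vector,
applies it on a net of the sparse unit vectors, and passes from the net to
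all sparse vectors \cite{BDDW}. A separate deterministic argument then
gives recovery; short versions are in \cite{CZ, XX}. A second proof
\cite{RV08} estimates a Gaussian width and invokes Gordon's escape theorem
\cite{Go}; see \cite[Section 15.2]{BSS} for a recent account. Lecu\'e and
Mendelson \cite{LM} combine a small ball estimate, made uniform by the
Vapnik--Chervonenkis theory, with Maurey's empirical method. There are also
approaches through the angles of polytopes \cite{DT} and through the Rice
method \cite{ADM}.

The first three of these need a bound for a random matrix that holds
uniformly over a continuum of vectors. In the proof below, probability is
applied only to finitely many real random variables, all with the same
explicit law, and there is no approximation step. On the other hand, we
rely on rotation invariance, whereas \cite{BDDW} and \cite{LM} cover other
random matrices as well.

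\subsection{Sources of the argument}
Passing to $Y^\perp$ and taking a union bound over the sign patterns of
the error is the plan of \cite{RV05}. The dual vector we use is the least
squares vector of Fuchs \cite{F}. Its distribution for Gaussian matrices is
known. Cand\`es and Recht \cite{CR} used it to recover one {\em fixed}
signal from about $2r\log m$ measurements (see also \cite{AR}), and Lemma
\ref{gaussian} is a form of their computation. Cand\`es and Tao
\cite[Lemmas 2.1 and 2.2]{CT05} bound the largest coordinates of the same
vector by restricted isometry, and then remove these coordinates by an
infinite iteration. Lemma \ref{rearrangement} is a standard fact about the
convex hull of sparse sign vectors, see e.g.\ \cite{JN}. Reductions of this
kind are applied to the tail of a vector in $Y$ by Cai and Zhang \cite{CZ}
and by Xu and Xu \cite{XX}.

What we add is Lemma \ref{criterion}. It says that the large coordinates of
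the dual vector need not be removed: it is enough to control their average,
and this can be done by a direct union bound. We have not found this
argument, or its refinement in Section \ref{s:constants}, in the literature.

\section{Signals of small support}

As noted in \cite{RV05}, the same theorem answers the basic question of
compressed sensing. A signal $f \in \R^m$ is observed through $R$ linear
measurements, which form a vector $Af$, and one tries to find $f$ by solving
\begin{equation*}
  \min \|g\|_1 \quad \text{subject to} \quad Ag = Af.   \tag{BP$'$}
\end{equation*}
Call a matrix {\em Gaussian} if its entries are independent standard normal
variables. For $R<m$, an $R \times m$ Gaussian matrix has rank $R$ almost
surely, and its law is invariant under the rotations of $\R^m$. Its kernel
is therefore a random subspace of dimension $m-R$.

\begin{theorem}                                    \label{signals}
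  Let $1 \le r \le m/2$ and $R \ge 40\, r\log(m/r)$, and let $A$ be an
  $R \times m$ Gaussian matrix. With probability at least $1-e^{-R/8}$,
  every $f \in \R^m$ with at most $r$ nonzero coordinates is the unique
  solution of {\rm (BP$'$)}.
\end{theorem}

\begin{proof}
If $R \ge m$, then $A$ is almost surely injective. Otherwise put
$Y = \ker A$. The feasible vectors are $f-u$ with $u \in Y$, so the claim
is the case $y=0$, $y'=f$ of Theorem \ref{main}.
\end{proof}

\section{Faces of random sections of the cube}     \label{s:faces}

For a set $I \subset \{1,\ldots,m\}$, let $\R^I$ be the space of vectors in
$\R^m$ supported in $I$, and let $v_I$ be the orthogonal projection of $v$
onto $\R^I$. Let $\Sigma_k$ be the set of vectors in $\{-1,0,1\}^m$ with
exactly $k$ nonzero coordinates, and put
$$
N := |\Sigma_r| = 2^r \binom{m}{r}.
$$
A vector $\sigma \in \Sigma_r$ with support $I$ determines the face
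$F_\sigma = \{ w \in [-1,1]^m : w_I = \sigma \}$ of the cube.

We shall prove Theorem \ref{main} by showing that, with the stated
probability, $Y$ has the {\em null space property} \cite{DH, CDD}:
\begin{equation}                                   \label{nsp}
  \|v_I\|_1 < \|v_{I^c}\|_1
  \quad \text{for all $v \in Y \setminus \{0\}$ and all $I$ with $|I| = r$}.
\end{equation}
This also gives the geometric form of the result of \cite{RV05}.

\begin{theorem}
  Under the assumptions of Theorem \ref{main}, with probability at least
  $1-e^{-R/8}$, the subspace $Y^\perp$ meets the relative interior of every
  face $F_\sigma$, $\sigma \in \Sigma_r$. The intersections are $N$ distinct
  faces of dimension $R-r$ of the polytope $Y^\perp \cap [-1,1]^m$.
\end{theorem}

\begin{proof}
Assume \eqref{nsp}, and let $\sigma \in \Sigma_r$ have support $I$. The
functional $v_{I^c} \mapsto -\ip{\sigma}{v}$ is well defined on
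$\{v_{I^c} : v \in Y\}$. By compactness, its norm with respect to the
$1$-norm is less than $1$. The Hahn--Banach theorem represents it by a
vector $z \in \R^{I^c}$ with $\|z\|_\infty < 1$. Then $\sigma+z$ lies in
$Y^\perp$ and in the relative interior of $F_\sigma$, hence in no other
$F_{\sigma'}$. Since $Y \cap \R^I = \{0\}$, the $r$ equations $w_I = \sigma$
are independent on $Y^\perp$, which gives the dimension.
\end{proof}

The proof in \cite{RV05} shows directly that $Y^\perp$ meets a given face,
and this is where the Garnaev--Gluskin theorem enters. Why not simply take
the shortest least squares solution, that is, $w = A^T\lambda$ with
$w_I = \sigma$ and $\|\lambda\|_2$ minimal? The coordinates of this $w$
outside $I$ have size about $\sqrt{r/R}$. Each of them leaves $[-1,1]$ with
probability roughly $e^{-R/2r}$, far too often for a union bound over $N$
faces. However, the {\em average} of $r$ such coordinates exceeds $1$ only
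with probability $e^{-cR}$. Averages turn out to be sufficient, because in
\eqref{nsp} we may take for $I$ the set of the largest coordinates of $v$.
The rest of $v$ is then too flat to concentrate on a few large coordinates
of $w$.

Section \ref{s:proof} carries this out. Section \ref{s:constants}, which is
not needed for Theorem \ref{main}, improves the constant and treats
additional noise.

\section{Proof}                                    \label{s:proof}

Throughout, $Y = \ker A$ for an $R \times m$ Gaussian matrix $A$. Thus
$Y^\perp$ is the range of $A^T$. We use the convention $\sign 0 = 1$.

\subsection{Duality}
It is enough to prove \eqref{nsp}. Indeed, let $z = y'-y$ be supported in a
set $I$ of size $r$. For any $u = y+v$ with $v \in Y \setminus \{0\}$,
\begin{equation}                                   \label{triangle}
  \|u-y'\|_1 = \|v-z\|_1 \ge \|z\|_1 - \|v_I\|_1 + \|v_{I^c}\|_1,
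\end{equation}
and by \eqref{nsp} this is larger than $\|z\|_1 = \|y-y'\|_1$.

\begin{lemma}                                      \label{rearrangement}
  Let $1 \le k \le |J|$, and let $x \in \R^J$ satisfy $\|x\|_\infty \le 1$
  and $\|x\|_1 \le k$. For every $w \in \R^m$ there is
  $\tau \in \Sigma_k \cap \R^J$ with $|\ip{w}{x}| \le \ip{w}{\tau}$.
\end{lemma}

\begin{proof}
Let $K \subset J$ index the $k$ largest of the numbers $|w_j|$, $j \in J$,
and let $t$ be the smallest of these $k$ numbers. Then
$$
|\ip{w}{x}| \le t \|x\|_1 + \sum_{j \in K} (|w_j|-t)\,|x_j|
  \le \sum_{j \in K} |w_j| .
$$
Take $\tau_j = \sign w_j$ on $K$ and $\tau_j = 0$ elsewhere.
\end{proof}

\begin{lemma}                                      \label{criterion}
  Let $r \le m/2$. Suppose that for every $\sigma \in \Sigma_r$, with support
  $I$, there is $w \in Y^\perp$ such that $w_I = \sigma$ and
  \begin{equation}                                 \label{pairs}
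    \ip{w}{\tau} < r \quad \text{for all $\tau \in \Sigma_r \cap \R^{I^c}$}.
  \end{equation}
  Then $Y$ satisfies \eqref{nsp}.
\end{lemma}

\begin{proof}
If \eqref{nsp} fails for some $v \ne 0$, then it fails when $I$ indexes the
$r$ largest of the $|v_j|$. Scale $v$ so that $\|v_I\|_1 = r$. Then
$\|v_{I^c}\|_1 \le r$. Also $\|v_{I^c}\|_\infty \le 1$, since no $|v_j|$
outside $I$ exceeds the average of those in $I$. Let $\sigma$ consist of
the signs of $v$ on $I$, and take the corresponding $w$. Since
$\ip{w}{v} = 0$, Lemma \ref{rearrangement} gives
$\tau \in \Sigma_r \cap \R^{I^c}$ with
$$
r = \ip{w}{v_I} = -\ip{w}{v_{I^c}} \le \ip{w}{\tau}.
$$
This contradicts \eqref{pairs}.
\end{proof}

\subsection{The dual vector}

\begin{lemma}                                      \label{gaussian}
  Let $|I| \le R$ and $\sigma \in \R^I \setminus \{0\}$. There is a random
  vector $w \in Y^\perp$, with $w_I = \sigma$ almost surely, such that for
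  every fixed $\tau \in \R^{I^c} \setminus \{0\}$ and $a>0$,
  $$
  \Prob \bigl\{ \ip{w}{\tau} \ge a \|\sigma\|_2 \|\tau\|_2 \bigr\}
    \le (1+a^2)^{-(R-|I|+1)/2}.
  $$
\end{lemma}

\begin{proof}
By homogeneity we may assume $\|\sigma\|_2 = \|\tau\|_2 = 1$. Let $V$ be the
orthogonal complement of $\sigma$ in $\R^I$. Since $V$, $\sigma$ and $\tau$
are mutually orthogonal, $A|_V$, $A\sigma$ and $g := A\tau$ are independent,
and the last two are standard Gaussian vectors in $\R^R$. The subspace
$H = (AV)^\perp$ of $\R^R$ almost surely has dimension $d = R-|I|+1$.
With $P_H$ the orthogonal projection onto $H$, set
$$
h = P_H A\sigma, \qquad w = \frac{A^T h}{\|h\|_2^2} \in Y^\perp .
$$
Given $A|_V$, the vector $h$ is standard Gaussian in $H$; in particular
$h \ne 0$ almost surely. The formula $\ip{w}{x} = \ip{h}{Ax}/\|h\|_2^2$ shows
that $\ip{w}{x} = 0$ for $x \in V$ and that $\ip{w}{\sigma} = 1$. Hence
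$w_I = \sigma$. It also shows that the event to be estimated is
$\ip{h}{g} \ge a\|h\|_2^2$. By Markov's inequality its probability is at most
$$
\E \exp \bigl( a \ip{h}{g} - a^2 \|h\|_2^2 \bigr)
  = \E \exp \bigl( -a^2 \|h\|_2^2 / 2 \bigr)
  = (1+a^2)^{-d/2},
$$
where we integrated first in $g$ and then in $h$.
\end{proof}

\subsection{The union bound}

\begin{proof}[Proof of Theorem \ref{main}]
Note that $r \le R$ by \eqref{redundancy}. For each $\sigma \in \Sigma_r$,
take $w$ from Lemma \ref{gaussian}, with $I$ the support of $\sigma$.
There are at most $N^2$ inequalities \eqref{pairs} in total. In each of them
$\|\sigma\|_2\|\tau\|_2 = r$, so we apply the lemma with $a=1$. By Lemma
\ref{criterion},
$$
\Prob \{ \text{\eqref{nsp} fails} \} \le N^2 \, 2^{-(R-r+1)/2}.
$$
Since $N \le (2em/r)^r$, $4\sqrt{2}\,e^2 < 2^6$ and $m/r \ge 2$, we have
\begin{equation}                                   \label{count}
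  N^2 \, 2^{r/2} \le (m/r)^{8r}.
\end{equation}
By \eqref{redundancy} this is at most $e^{R/5}$. So the probability of
failure is at most $e^{R/5} \, 2^{-R/2} \le e^{-R/8}$.
\end{proof}

\section{Constants, robustness}                    \label{s:constants}

\subsection{The constants $2$ and $2e$}
In Lemma \ref{criterion} the vectors $\sigma$ and $\tau$ have the same number
of nonzero coordinates. We can give $\tau$ any other number $k$ of them, if
we make $w$ vanish where $v$ is large. This also lets us treat one sign
pattern at a time.

\begin{proposition}                                \label{one face}
  Let $r$ and $k$ be positive integers with $r+k \le R < m$, and let
  $\sigma \in \Sigma_r$ have support $I$. With probability at least $1-p$,
  where
  $$
  p = 3^k \binom{m}{k} \Bigl( 1 + \frac{k}{r} \Bigr)^{-(R-r-k)/2},
  $$
  every nonzero $v \in Y$ satisfies $\ip{\sigma}{v} < \|v_{I^c}\|_1$.
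\end{proposition}

\begin{proof}
For each $M \subset I^c$ with $|M| < k$, let $w^M$ be the vector that Lemma
\ref{gaussian} assigns to $\sigma$ and the set $I \cup M$. It equals $\sigma$
on $I$ and vanishes on $M$. Consider the pairs $(M,\tau)$ with
$\tau \in \Sigma_{k-|M|}$ supported outside $I \cup M$. There are at most
$3^k \binom{m}{k}$ of them. For $a = \sqrt{k/r}$ we have
$a\|\sigma\|_2\|\tau\|_2 \le k$. So with probability at least $1-p$,
$$
\ip{w^M}{\tau} < k \quad \text{for all these pairs}.
$$
Assume this, and also that $Y \cap \R^I = \{0\}$, which holds almost surely.

Suppose that a nonzero $v \in Y$ has $\ip{\sigma}{v} \ge \|v_{I^c}\|_1$.
The right side is positive, so we can scale $v$ to get $\ip{\sigma}{v} = k$.
Put $M = \{ j \notin I : |v_j| > 1 \}$ and $J = (I \cup M)^c$. Then $|M| < k$,
$\|v_J\|_\infty \le 1$ and $\|v_J\|_1 \le k-|M| \le |J|$. Lemma
\ref{rearrangement} gives $\tau \in \Sigma_{k-|M|} \cap \R^J$ with
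$$
k = \ip{w^M}{v_{I \cup M}} = -\ip{w^M}{v_J} \le \ip{w^M}{\tau} < k,
$$
a contradiction.
\end{proof}

\begin{corollary}                                  \label{thresholds}
  For every $\e>0$ there is $\delta>0$ such that the following statements
  hold whenever $1/\delta \le r \le \delta m$ and $R<m$.
  \begin{enumerate}
  \item[(a)] Let $R \ge (2+\e)\, r\log(m/r)$, and fix $z \in \R^m$ with at
    most $r$ nonzero coordinates. With probability at least
    $1-e^{-\delta R}$, every $y \in Y$ is the unique solution of {\rm (BP)}
    for $y' = y+z$.
  \item[(b)] Let $R \ge (2e+\e)\, r\log(m/r)$. With probability at least
    $1-e^{-\delta R}$, this holds for all such $z$ simultaneously.
  \end{enumerate}
\end{corollary}

\begin{proof}
Choose $\sigma \in \Sigma_r$, with support $I$, so that
$\ip{\sigma}{z} = \|z\|_1$. Then $z \in \R^I$ and
$$
\|v-z\|_1 \ge \|z\|_1 - \ip{\sigma}{v} + \|v_{I^c}\|_1 .
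$$
By Proposition \ref{one face}, the probability of failure is therefore at
most $p$ in (a), and at most $Np$ in (b).

Fix $\kappa>0$, and put $k = \lceil \kappa r \rceil$ and $L = r\log(m/r)$.
As $r$ and $m/r$ tend to infinity, we have $r+k = o(R)$ and
$$
\log N \le (1+o(1))L, \qquad
\log p \le (\kappa+o(1))L - \bigl( \tfrac12 - o(1) \bigr) R \log(1+\kappa).
$$
For (a), take $\kappa$ so small that $2\kappa/\log(1+\kappa) < 2+\e$.
For (b), take $\kappa = e-1$, so that $2(1+\kappa)/\log(1+\kappa) = 2e$.
In each case the logarithm of the probability of failure is at most
$-(c(\e)-o(1))R$ with $c(\e)>0$.
\end{proof}

The constants $2$ and $2e$ are those of the weak and strong thresholds of
Donoho and Tanner \cite{DT}, who derived them from the asymptotics of
internal and external angles. They write $\log(m/R)$ in place of
$\log(m/r)$; near the thresholds the two agree to first order as
$m/r \to \infty$. Corollary \ref{thresholds} recovers the sufficiency of
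these constants. Here $e$ appears as the minimum of $x/\log x$ over $x>1$.

\subsection{Robustness}
Choosing a smaller $a$ in Lemma \ref{gaussian} gives the stability estimate
stated in \cite[Section 5]{RV05}, where it is used to build codes over
finite alphabets.

\begin{proposition}
  Let $1 \le r \le m/2$ and $320\, r\log(m/r) \le R < m$. The following holds
  with probability at least $1-e^{-R/40}$. Let $y' = y+z+\xi$, where
  $y \in Y$, the vector $z$ has at most $r$ nonzero coordinates, and
  $\xi \in \R^m$ is arbitrary. Then every solution $u$ of {\rm (BP)}
  satisfies $\|u-y\|_1 \le 4\|\xi\|_1$.
\end{proposition}

\begin{proof}
Repeat the union bound with $a = 1/3$. By \eqref{count}, all the inequalities
\eqref{pairs} hold with $r/3$ in place of $r$ on the right, except with
probability at most $(m/r)^{8r} (10/9)^{-R/2} \le e^{-R/40}$.

Let $v \in Y$ be nonzero. Choose $I$, $\sigma$, $w$ and the scaling
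$\|v_I\|_1 = r$ as in the proof of Lemma \ref{criterion}, and put
$\mu = \max(1, \|v_{I^c}\|_1/r)$. Lemma \ref{rearrangement}, applied to
$v_{I^c}/\mu$, gives $r \le \mu \ip{w}{\tau} < \mu r/3$. Thus $\mu>3$, that
is, $\|v_I\|_1 < \|v\|_1/4$. Since $I$ indexes the largest coordinates, the
same bound holds for every set of size $r$.

Now let $v = u-y$, and let $I$ be a set of size $r$ that contains the support
of $z$. The minimality of $u$ gives $\|v-z-\xi\|_1 \le \|z+\xi\|_1$, so
$\|v-z\|_1 \le \|z\|_1 + 2\|\xi\|_1$. By the inequality in \eqref{triangle},
$$
\tfrac12 \|v\|_1 \le \|v_{I^c}\|_1 - \|v_I\|_1 \le 2\|\xi\|_1 . \qedhere
$$
\end{proof}

\end{document}
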